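# Stochastic Homogenization of Path-Dependent PDEs: a Sharp Threshold for the Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove almost sure homogenization for uniformly parabolic path-dependent Isaacs equations in space-time stationary ergodic media. Neither convexity nor mixing is assumed. The coefficients may depend on the whole past: they are $\theta$-Hölder continuous in the supremum norm, and the part of the path older than $r$ affects them by $O(r^{-\beta})$. Homogenization holds if $\beta(4-2/\theta)>1$. If $\beta(4-2/\theta)<1$ it can fail, even for a linear equation in dimension one. In the linear case the limit is a path-dependent heat equation, and we obtain a quenched invariance principle for driftless diffusions with infinite memory.

## 1. Introduction

Consider the path-dependent partial differential equation

$$
\begin{cases}
\partial_t^H u^\varepsilon(t,\gamma)+H\Big(\dfrac t{\varepsilon^2},\dfrac{\gamma(\varepsilon^2\,\cdot)}{\varepsilon},\partial^V_{xx}u^\varepsilon(t,\gamma),\omega\Big)=0,&(t,\gamma)\in[0,T)\times C([0,T];\mathbb R^d),\\[2mm]
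u^\varepsilon(T,\gamma)=\xi(\gamma).
\end{cases}\tag{1.1}
$$

Here $\partial^H_t$ and $\partial^V_{xx}$ are Dupire's horizontal and vertical derivatives, $\omega$ is a random medium, and

$$
H(t,\gamma,X,\omega)=\sup_a\inf_b\big\{\operatorname{tr}[A_{ab}(t,\gamma,\omega)X]+f_{ab}(t,\gamma,\omega)\big\}.\tag{1.2}
$$

This is the dynamic programming equation, on the diffusive scale, of a game in which the volatility depends on the controls, the medium and the past trajectory. We ask when both the medium and the memory average out, so that $u^\varepsilon$ tends to the solution of a deterministic equation

$$
\partial_t^H\bar u+\bar H(\partial^V_{xx}\bar u)=0,\qquad \bar u(T,\cdot)=\xi.\tag{1.3}
$$

Viscosity solutions of second-order path-dependent equations were introduced in [10], with tangency understood in expectation. Cosso and Russo [6] studied the pointwise Crandall–Lions definition for the heat equation. It was then developed for Bellman equations in [5, 23], and for equations including Isaacs equations with Lipschitz coefficients in [21]. These works concern existence, uniqueness and stability.

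In finite dimension, homogenization is one of the main applications of viscosity theory. Papanicolaou and Varadhan [19] treated linear equations in nondivergence form. Caffarelli, Souganidis and Wang [4] treated fully nonlinear elliptic equations, and Lin [18] parabolic ones. All these results are Markovian. We know of no earlier result of this kind for (1.1), even when it is linear and has a single delay.

Theorems 2.2 and 2.4 answer the question in terms of the Hölder exponent $\theta$ and the memory exponent $\beta$, except on the curve $\beta(4-2/\theta)=1$. For a finite delay, every $\theta>1/2$ is allowed. This is the range in which Kulik and Scheutzow [17] prove weak uniqueness for uncontrolled delay equations. For Lipschitz coefficients the condition is $\beta>1/2$. It parallels the square-summability threshold for uniqueness of $g$-measures [2, 14].

The proof follows the obstacle method of [4], and meets two difficulties. First, the obstacle is touched at one history, whereas we need information at all histories. The laws of diffusions started from different histories may be mutually singular forever [12], so there is no smoothing in the past. We use instead a comparison estimate along a shrinking tube (Lemma 3.3). It is a nonlinear, analytic counterpart of the Girsanov couplings of [12, 17]. Its proof combines a convex change of unknown, in the spirit of [13], with maximization over paths having a given endpoint, as in [23].

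Second, the Krylov–Safonov estimate propagates only bounds that hold for every history ending in a given set. We obtain such bounds by passing through histories that stay near one point for a long time.

Section 2 states the results. Section 3 develops the comparison tools, Section 4 proves homogenization, and Section 5 gives the counterexample. Appendix A identifies our solutions with Crandall–Lions solutions, and Appendix B treats measurability.

## 2. Setting and main results

### 2.1. Histories and coefficients

A *history* is a pair $z=(t,\gamma)$ with $t\in\mathbb R$ and $\gamma\in C((-\infty,t];\mathbb R^d)$. Its *position* is $\operatorname{pos}z=(t,\gamma(t))$. A function on $\mathbb R^{1+d}$ is evaluated at a history through its position.

We extend $\gamma$ as a constant after $t$. The set $\mathcal P$ of histories is then Polish for convergence of times and locally uniform convergence of paths. We write $\mathcal P_I$ for the histories with $t\in I$, and $\|\cdot\|$ for the supremum norm over the whole past. For $g=(s,y)$, set

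$$
z+g=(t+s,\gamma(\cdot-s)+y),\qquad z_\varepsilon=(t/\varepsilon^2,\gamma(\varepsilon^2\cdot)/\varepsilon).
$$

Fix $\lambda\in(0,1]$. Let $\mathcal A$ be the set of symmetric matrices with spectrum in $[\lambda,1/\lambda]$. Let $\mathcal M^+(X)$ and $\mathcal M^-(X)$ be the maximum and the minimum of $\operatorname{tr}[AX]$ over $A\in\mathcal A$. An operator $H(z,X)$, not necessarily continuous in $z$, is *elliptic* if

$$
\mathcal M^-(Y)\le H(z,X+Y)-H(z,X)\le\mathcal M^+(Y).
$$

The indices in (1.2) range over countable sets. Given $L>0$, $\theta\in(0,1]$ and $\beta>0$, we make the following assumptions, the first two for every $\omega$.

**(A1)** $A_{ab}(z)\in\mathcal A$ and $|f_{ab}(z)|\le L$. The coefficients are continuous at each $z\in\mathcal P$, uniformly in $a,b$.

**(A2)** For $z=(t,\gamma)$, $z'=(t,\gamma')$ and every $r\ge1$,
$$
|A_{ab}(z)-A_{ab}(z')|+|f_{ab}(z)-f_{ab}(z')|\le L\Big(\max_{[t-r,t]}|\gamma-\gamma'|^\theta+r^{-\beta}\Big).
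$$

**(A3)** The complete probability space $(\Omega,\mathcal F,\mathbb P)$ carries a measurable, measure-preserving, ergodic action $(\tau_g)_{g\in\mathbb R^{1+d}}$. The coefficients are measurable in $\omega$, and
$$(A_{ab},f_{ab})(z+g,\omega)=(A_{ab},f_{ab})(z,\tau_g\omega).$$

Matrix norms are Frobenius norms unless indicated otherwise. As an example with $\theta=1$, let $\omega$ be a stationary ergodic field that is uniformly bounded and Lipschitz. The coefficients may then be Lipschitz functions of

$$
\omega(t,\gamma(t)),\quad \gamma(t)-\gamma(t-1),\quad \max_{[t-1,t]}|\gamma-\gamma(t)|,\quad \int_0^\infty\frac{\omega(t-s,\gamma(t-s))}{(1+s)^{1+\beta}}\,ds .
$$

We call an operator of the form (1.2) *regular* if it satisfies (A1) and its coefficients are uniformly Hölder continuous for $\|\cdot\|$ with an exponent $\theta>1/2$. Letting $r\to\infty$ in (A2) shows that the operator in (1.1) is regular when $\theta>1/2$.

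### 2.2. Viscosity solutions

We identify $[0,T]\times C([0,T];\mathbb R^d)$, modulo stopping, with the set $\Lambda$ of histories in $\mathcal P_{[0,T]}$ that are constant on $(-\infty,0]$. It is complete for $d_\infty(z,z')=|t-t'|+\|\gamma-\gamma'\|$. Put $\Lambda_t=\Lambda\cap\mathcal P_{[t,T]}$.

As in [6], $C^{1,2}(\Lambda_t)$ consists of the restrictions of functionals on càdlàg paths that are continuous together with their horizontal derivative and their first two vertical derivatives. Such functionals satisfy the functional Itô formula [6, Theorem 2.2].

**Definition 2.1.** A continuous $u:\Lambda\to\mathbb R$ is a *viscosity subsolution* if
$$\partial_t^H\varphi(z)+H(z,\partial^V_{xx}\varphi(z))\ge0$$
whenever $z=(t,\gamma)$, $t<T$, the functional $\varphi\in C^{1,2}(\Lambda_t)$ and its derivatives have polynomial growth, and $u-\varphi$ attains its maximum over $\Lambda_t$ at $z$. Supersolutions are defined symmetrically. A viscosity solution has both properties.

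The extremum is taken over times $\ge t$, as in [21, 23]. Such solutions also satisfy the definition in [6], which uses all times.

Throughout, $\xi:C([0,T];\mathbb R^d)\to\mathbb R$ is bounded and uniformly continuous. By Proposition 3.5, equation (1.1) with a regular operator, and equation (1.3) with an elliptic one, have unique bounded uniformly continuous viscosity solutions $u^\varepsilon$ and $\bar u$.

### 2.3. Main results

**Theorem 2.2.** *Assume (A1)–(A3) and*
$$\beta\,(4-2/\theta)>1.\tag{2.1}$$
*There are a deterministic elliptic operator $\bar H(X)$ and an event of probability one on which, for all $T$, $\xi$ and $N$,*
$$
\lim_{\varepsilon\to0}\ \sup\big\{|u^\varepsilon(t,\gamma)-\bar u(t,\gamma)|:(t,\gamma)\in\Lambda,\ |\gamma(t)|\le N\big\}=0 .
$$

**Corollary 2.3.** *Assume in addition that $H(z,X,\omega)=\operatorname{tr}[A(z,\omega)X]$. There is a deterministic $\bar A\in\mathcal A$ such that the following holds for almost every $\omega$. If $\mathsf X$ is any weak solution of*
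$$d\mathsf X_t=\sqrt{2A(t,\mathsf X,\omega)}\,dW_t,\qquad t\ge0,$$
*with any prescribed continuous past, then $\varepsilon\mathsf X_{\cdot/\varepsilon^2}$ converges in law to $\sqrt{2\bar A}\,W$.*

**Theorem 2.4.** *Suppose that $\beta(4-2/\theta)<1$. In every dimension there are a regular linear operator satisfying (A1)–(A3), with $f=0$, and a terminal condition $\xi$, such that for every $\omega$ the number $u^\varepsilon(0,\mathbf 0)$ has no limit as $\varepsilon\to0$.*

We leave open the case of equality, and we do not address rates of convergence.

## 3. Comparison

### 3.1. Sub- and supersolutions

We work with a formulation that requires no continuity of the unknown. A *cylinder* is a set $Q=(-\infty,s)\times O$, with $O\subset\mathbb R^d$ bounded, open and convex.

If $\operatorname{pos}z\in Q$, let $Q(z)$ be the set of extensions of $z$, including $z$, whose added graph lies in $Q$. Let $\partial Q(z)$ be the set of extensions that end when they first reach $\partial Q$. By convexity, every point of $\overline Q$ later than $z$ is the position of an element of $Q(z)\cup\partial Q(z)$. For $\varphi\in C^{1,2}(\mathbb R^{1+d})$, write
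$$\mathcal L\varphi(z)=\partial_t\varphi(\operatorname{pos}z)+H(z,D^2\varphi(\operatorname{pos}z)).$$

Unknowns are defined on $\Lambda$, $\mathcal P_{[t_0,t_1]}$ or $\mathcal P_{(-\infty,t_1]}$, and are bounded wherever the position is bounded. Cylinders never extend beyond the final time.

**Definition 3.1.** Let $H$ be elliptic. A function $u$ is a *subsolution of $H$* if, for all $z$, $Q$, $\varphi$ as above,
$$
u\le\varphi\text{ on }\partial Q(z)\quad\text{and}\quad \mathcal L\varphi<0\text{ on }Q(z)\cap\{u>\varphi\}\qquad\Longrightarrow\qquad u(z)\le\varphi(z).
$$
*Supersolutions* are defined by reversing all inequalities. A *solution* has both properties.

The conclusion then holds on all of $Q(z)$. Adding a small multiple of $s-t$ to $\varphi$ shows that $\mathcal L\varphi\le0$ suffices. The following rules are immediate.

- A subsolution of $H$ is a subsolution of every $H'\ge H$.
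- A locally bounded supremum of subsolutions is a subsolution.
- If $u$ is a subsolution of $H$ and $g\in C^{1,2}$, then $u-g$ is a subsolution of $\partial_tg+H(z,X+D^2g)$.
- The definition is invariant under translations and parabolic scaling.

Let $\mathcal E$ be either the whole domain or a set $Q(z)$. The *upper marginal* of $u$ over $\mathcal E$ is the upper semicontinuous envelope of
$$y\mapsto\sup\{u(z'):z'\in\mathcal E,\ \operatorname{pos}z'=y\}$$
on the interior of $\operatorname{pos}\mathcal E$. Lower marginals are defined symmetrically. Each assertion below has a symmetric version.

**Lemma 3.2.** *Let $H$ be elliptic.*

(i) *If $g\in C^{1,2}$ and $\mathcal Lg\le0$, then $g$ is a supersolution.*

(ii) *Let $v$ be a supersolution of $H$. Let $v'$ be a supersolution within $Q(z)$ of an elliptic operator equal to $H$ on $\{v'<v\}$, and suppose that $v'\ge v$ on $\partial Q(z)$. Then the function $\tilde v$, equal to $v\wedge v'$ on $Q(z)$ and to $v$ elsewhere, is a supersolution of $H$.*

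(iii) *Let $|u|\le B$ be a subsolution of $\mathcal M^++K$. If $0<h\le1$ and $t+h$ does not exceed the final time, then $z=(t,\gamma)$ has an extension $z'$ to time $t+h$, staying within $h^{1/4}$ of $\gamma(t)$, with $u(z')\ge u(z)-C\sqrt h$. Here $C=C(B,K,d,\lambda)$.*

(iv) *Let $U$ be an upper marginal of a subsolution $u$. If $U-\varphi$ has a local maximum at $y$, there are $z_k\in\mathcal E$ with $\operatorname{pos}z_k\to y$, $u(z_k)\to U(y)$ and $\liminf\mathcal L\varphi(z_k)\ge0$.*

*Proof.* (i) This is the classical maximum principle, since every later point of a cylinder is the position of an extension.

(ii) Let $(z_1,Q_1,\varphi)$ satisfy the hypotheses of the supersolution test for $\tilde v$. Since $\tilde v\le v$, we have $\varphi\le v$ on $Q_1(z_1)\cup\partial Q_1(z_1)$. This settles the case $z_1\notin Q(z)$.

Otherwise, test $v'$ in $Q\cap Q_1$. An exit history lies either in $\partial Q(z)$, where $v'\ge v\ge\varphi$, or in $Q(z)\cap\partial Q_1(z_1)$, where $v'\ge\tilde v\ge\varphi$. On $\{\varphi>v'\}$ we have both $\varphi>\tilde v$ and $v'<v$. Hence $\varphi(z_1)\le v'(z_1)$.

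(iii) Use the cylinder $(-\infty,t+h)\times B_{h^{1/4}}(\gamma(t))$ and
$$\varphi(s,y)=u(z)+h^{-1/2}\big(3B|y-\gamma(t)|^2-C'(s-t+h)\big),\qquad C'>6Bd/\lambda+K.$$
Since $\varphi(z)<u(z)$, some exit history has $u>\varphi$. If its time is $t+h$, we are done. If it exits laterally, then $B\le2C'\sqrt h$, and the constant extension works with $C=4C'$.

(iv) We may suppose that the maximum is strict and equal to zero. On the lateral and terminal boundary of a small cylinder around $y$ we have $U<\varphi-c$ for all small $c>0$. Choose $z'\in\mathcal E$, with position close to $y$, such that $u(z')>\varphi(z')-c$. By Definition 3.1, some extension of $z'$ in the cylinder has $u>\varphi-c$ and $\mathcal L\varphi\ge0$. Now shrink the cylinder and let $c\to0$. ∎

In (ii) we may take for $v'$ a smooth function $\varphi$ with $\mathcal L\varphi\le0$ on $Q(z)\cap\{\varphi<v\}$. Indeed, by (i) it is a supersolution of $H-(\mathcal L\varphi)^+$.

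### 3.2. An estimate along a tube

Let $\rho,m\in C^1([t_0,t_1])$ be positive, with $m$ nonincreasing. Let $z_0,z_0'$ be histories at time $t_0$ whose endpoints are at distance at most $\rho(t_0)/2$. Denote by $\mathcal T$ the set of pairs of extensions $(t,\gamma),(t,\gamma')$ of $z_0,z_0'$ to a common time $t\le t_1$ such that $|\gamma-\gamma'|<\rho$ on $[t_0,t]$. Write $\sigma_{ab}=A_{ab}^{1/2}$, and recall that the square root is Lipschitz on $\mathcal A$.

**Lemma 3.3.** *Let $H$ be regular with $|f_{ab}|\le F$, and suppose that on $\mathcal T$*
$$|\sigma_{ab}(z)-\sigma_{ab}(z')|\le m(t),\qquad|f_{ab}(z)-f_{ab}(z')|\le\mu .$$
*Let $v$ be a supersolution of $H$, and $u$ a subsolution of $H+K1_{\{u<\inf v\}}$ for some $K\ge0$. Assume $|u|,|v|\le B$. Let $D$ be the supremum of $(u(z)-v(z'))^+$ over the pairs in $\mathcal T$ at time $t_1$. Then, for $0<\delta\le1/(2B)$,*
$$
u(z_0)-v(z_0')\le D+\delta B^2+(\mu+\delta BF)(t_1-t_0)+\frac{C_\lambda}{\delta}\Big(m(t_0)^2+\int_{t_0}^{t_1}\Big(\frac{m^4}{\rho^2}+\rho'^2\Big)dt\Big).
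$$

*Proof.* **Step I. The barrier.** On the unit ball let $\Upsilon(y)=-\log(1-|y|^2)$. Then
$$D^2\Upsilon=(2+y\cdot D\Upsilon)I+D\Upsilon\otimes D\Upsilon,\qquad\text{so}\qquad|D^2\Upsilon|_{\rm op}\le3+2|D\Upsilon|^2.$$
Set
$$
\psi(t,y)=k(t)\,\Upsilon\Big(\frac y{\rho(t)}\Big)+\int_t^{t_1}j,\qquad k=\frac{18m^2}{\lambda\delta},\qquad j=\frac{3km^2}{\rho^2}+\frac{9\rho'^2}{4\lambda\delta}+\mu+\delta BF .
$$
Since $k'\le0$, we have $\partial_t\psi\le|\rho'||D\psi|-j$. Also $|D^2\psi|_{\rm op}\le3k/\rho^2+2|D\psi|^2/k$. Young's inequality gives
$$
\partial_t\psi+m^2|D^2\psi|_{\rm op}+\mu+\delta BF\le\tfrac29\lambda\delta|D\psi|^2 .\tag{3.1}
$$

Let $\Phi(q)=q+\frac\delta2(q^2-B^2)$. On $[-B,B]$ we have $q-\delta B^2\le\Phi(q)\le q$ and $\frac12\le\Phi'\le\frac32$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, $C_0=d/\lambda+2$ and $0<\kappa\le1\wedge\delta^{-1}$, put
$$
\Psi(t,x,x')=\psi(t,x-x')+\kappa\big(\langle x\rangle+C_0(t_1-t)\big),\qquad S=\sup_{\mathcal T}\big[\Phi(u(z))-v(z')-\Psi\big].
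$$
It suffices to prove $S\le D$ and let $\kappa\to0$. Suppose that $S>D$.

**Step II. Reduction to finite dimension.** The set $\{\Psi\le2B\}$ is a compact subset of $\{|x-x'|<\rho(t)\}$. For small $r>0$, choose $(z,z')\in\mathcal T$ at which the expression defining $S$ exceeds $S-r^3>0$. Its coordinates $(t,x,x')$ lie in this compact set. Lemma 3.2(iii) and $S>D$ show that $t+r<t_1$ when $r$ is small.

Let $Q=(-\infty,t+r)\times B_r(x)$ and $Q'=(-\infty,t+r)\times B_r(x')$. For small $r$, every pair in $Q(z)\times Q'(z')$ with equal times belongs to $\mathcal T$. Let $U$ be the upper marginal of $u$ over $Q(z)$, and $V$ the lower marginal of $v$ over $Q'(z')$. Then
$$
\Phi(U(s,y))-V(s,y')-\Psi(s,y,y')\le S.\tag{3.2}
$$
To see this, take sequences realizing the two envelopes and equalize their times by Lemma 3.2(iii). The same lemma shows that the left side of (3.2) stays above a number greater than $S-r^3$ along a sequence tending to $(t,x,x')$.

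Subtract from the left side of (3.2) the function
$$8r\big(|y-x|^2+|y'-x'|^2+s-t\big)+\frac e{s-t}.$$
For small $e>0$, the result has an interior maximum, greater than $S-r^3$, at some $(s,y,y')$. There $\Psi\le2B$ and $U(s,y)>\inf v$.

Let $\bar z_s,\bar z_s'$ be the constant extensions of $z,z'$ to time $s$. By Lemma 3.2(iv), in the usual viscosity sense,
$$
\begin{aligned}
\partial_sU+H(\bar z_s,D^2U)&\ge-Cr^\theta(1+|D^2U|)\quad\text{where }U>\inf v,\\
\partial_sV+H(\bar z'_s,D^2V)&\le Cr^\theta(1+|D^2V|).
\end{aligned}\tag{3.3}
$$
These operators are continuous. The inequalities also give the bounds on time derivatives required in the parabolic theorem of sums [7, Theorem 8.3]. Given $\iota\in(0,1)$, that theorem provides a limiting superjet $(\alpha,p,X)$ of $\Phi(U)$ and a limiting subjet $(\alpha',p',Y)$ of $V$ with
$$
\alpha-\alpha'\le\partial_t\Psi+8r,\qquad|p-D_x\Psi|\le16r^2,\qquad
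\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\Psi+(\iota+16r)I .
$$
Moreover $|X|+|Y|\le C_\iota$, with $C_\iota$ independent of $r$.

**Step III. The contradiction.** Put $c=\Phi'(U(s,y))$. The corresponding jet of $U$ is
$$\big(\alpha/c,\ p/c,\ X/c-\delta\,p\otimes p/c^3\big).$$
By (1.2), $|cH(\cdot,X/c)-H(\cdot,X)|\le F|c-1|\le\delta BF$. Hence (3.3) and ellipticity give
$$
\tfrac49\lambda\delta|p|^2\le\alpha-\alpha'+H(\bar z_s,X)-H(\bar z_s',Y)+\delta BF+C_\iota r^\theta .
$$
The pair $(\bar z_s,\bar z'_s)$ belongs to $\mathcal T$. Testing the matrix inequality on the columns of $\sigma_{ab}(\bar z_s)$ and $\sigma_{ab}(\bar z_s')$ yields
$$
H(\bar z_s,X)-H(\bar z_s',Y)\le m^2|D^2\psi|_{\rm op}+\mu+\kappa d/\lambda+C(\iota+r).
$$
Finally, $|p|^2\ge\frac12|D\psi|^2-(\kappa+16r^2)^2$. Combining these inequalities with (3.1), we obtain
$$\kappa\le C(\iota+r)+C_\iota r^\theta.$$
This is false when first $\iota$ and then $r$ are chosen small. ∎

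### 3.3. Operators independent of the history

Let $G(X)$ be elliptic. Let $(u_n)$ be a uniformly bounded sequence of subsolutions of $\mathcal M^++K$, with final time $T$. We call it an *asymptotic subsolution of $G$* if the following holds along every subsequence. Whenever $\operatorname{pos}z_n\to(\hat t,\hat x)\in Q$, the function
$$
U(y)=\limsup\{u_n(z'):n\to\infty,\ z'\in Q(z_n),\ \operatorname{pos}z'\to y\}\tag{3.4}
$$
is a viscosity subsolution of $\partial_tU+G(D^2U)=0$ in $Q\cap\{t>\hat t\}$. Asymptotic supersolutions are defined symmetrically.

A bounded subsolution of $G$, viewed as a constant sequence, has this property. This follows from Lemma 3.2(iv) and stability under half-relaxed limits [7, Section 6].

**Lemma 3.4.** *Let $(u_n)$ and $(v_n)$ be an asymptotic subsolution and supersolution of $G$. Suppose that $u_n(T,\gamma)-v_n(T,\gamma')\le D$ whenever $\|\gamma-\gamma'\|<\rho$. Then, for every $N$,*
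$$
\limsup_n\ \sup\{u_n(t,\gamma)-v_n(t,\gamma'):\|\gamma-\gamma'\|\le\rho/2,\ |\gamma(t)|\le N\}\le D .
$$

*Proof.* Let $C_0=1+3d/\lambda$ and
$$\Psi=\kappa\big[\Upsilon((x-x')/\rho)+\langle x\rangle+C_0(T-t)\big].$$
Let $S$ be the upper limit of $\sup(u_n-v_n-\Psi)$, taken over pairs with equal times and $\|\gamma-\gamma'\|<\rho$. It suffices to show $S\le D$ for every $\kappa>0$.

Suppose that $S>D$. Along a subsequence, choose pairs $(z_n,z_n')$ whose values tend to $S$ and whose coordinates tend to some $(\hat t,\hat x,\hat x')$. Then $|\hat x-\hat x'|<\rho$, and $\hat t<T$ by Lemma 3.2(iii). Choose $r$ with $|\hat x-\hat x'|+6r<\rho$ and $\hat t+2r^2<T$.

Define $U$ by (3.4), and $V$ symmetrically, in the cylinders with final time $\hat t+2r^2$ and bases $B_{3r}(\hat x)$ and $B_{3r}(\hat x')$. As for (3.2), we have $U-V-\Psi\le S$. Also, this expression exceeds $S-\kappa r^2/2$ at some $(s_0,y_0,y_0')$, which can be taken arbitrarily close to $(\hat t,\hat x,\hat x')$.

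With $c=y_0'-y_0$, the function
$$
V(s,y+c)+\Psi(s,y,y+c)+S+\kappa\big(|y-y_0|^2+s-s_0-r^2/2\big)
$$
is a viscosity supersolution of the equation for $G$. For small $e>0$, it dominates $U$ on the lateral and terminal boundary of $(s_0-e,s_0+r^2)\times B_r(y_0)$. It is smaller than $U$ at $(s_0,y_0)$. This contradicts finite-dimensional comparison [7, Theorem 8.2]. ∎

### 3.4. Well-posedness

**Proposition 3.5.** *Let $H$ be regular, or elliptic and independent of $z$.*

(a) *On $\mathcal P_{[0,T]}$ or on $\Lambda$, if $u$ is a bounded subsolution, $v$ is a bounded supersolution, and $u\le\xi\le v$ at time $T$, then $u\le v$.*

(b) *There is a unique bounded solution on $\mathcal P_{[0,T]}$ with terminal value $\xi(\gamma|_{[0,T]})$.*

(c) *Its restriction to $\Lambda$ is the unique bounded uniformly continuous viscosity solution with terminal value $\xi$.*

*Proof.* Let $\varpi$ be the modulus of continuity of $\xi$. For $u,v$ as in (a) and small $\rho$,
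$$
u(t,\gamma)-v(t,\gamma')\le\varpi(\rho)+C\rho^{2\theta-1}\qquad\text{if }\|\gamma-\gamma'\|\le\rho/2.\tag{3.5}
$$
For regular $H$, this is Lemma 3.3 with constant $\rho$, $m=\mu=C\rho^\theta$ and $\delta=\rho^{2\theta-1}$. In the other case Lemma 3.4 gives (3.5) without its last term. This proves (a).

Let $K=\sup|H(\cdot,0)|$. Let $u$ be the infimum of the bounded supersolutions that dominate $\xi$ at time $T$. One of them equals $\sup|\xi|+K(T-t)$ for $t<T$ and $\xi$ at $T$. By (a), all of them dominate $-\sup|\xi|-K(T-t)$. Thus $u$ is a bounded supersolution with terminal value $\xi$. If $u$ failed a subsolution test, Lemma 3.2(ii) would produce a smaller supersolution. This proves (b).

Estimate (3.5) gives uniform continuity in the path. Together with Lemma 3.2(iii), applied to $u$ and $-u$, it gives uniform continuity for $d_\infty$. The rest of (c) is proved in Appendix A. ∎

**Lemma 3.6.** *Let $H(z,X)=\operatorname{tr}[A(z)X]+f(z)$ be regular, and let $u$ be the solution in (b). Every weak solution of $d\mathsf X_s=\sqrt{2A(s,\mathsf X)}\,dW_s$ issued from $z=(t,\gamma)$ satisfies*
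$$u(z)=E\Big[\xi(\mathsf X)+\int_t^Tf(s,\mathsf X)\,ds\Big].$$

*Proof.* Weak solutions exist because $A$ is bounded and continuous, and their conditional laws at stopping times are again weak solutions [20, Section 6.1]. Let $v(z)$ be the infimum of the right side over all weak solutions. We show that $v$ is a supersolution.

Let $(z,Q,\varphi)$ satisfy the hypotheses of the test, and fix a weak solution from $z$. Let $Y_s$ be the càdlàg version of $E[\xi+\int_s^Tf\mid\mathcal F_s]$. Then $Y_S\ge v(S,\mathsf X)$ almost surely, for each stopping time $S$.

Let $S$ be the first time at which $\varphi\le Y$ or the path leaves $Q$. At time $S$ we have $\varphi\le Y$. At almost every earlier time we have $\varphi>v$, hence $\mathcal L\varphi>0$. Itô's formula gives
$$\varphi(z)\le E\Big[Y_S+\int_t^Sf\Big]=E\Big[\xi+\int_t^Tf\Big].$$
So $v$ is a supersolution, and $u\le v$. Symmetrically, $u$ dominates the supremum over weak solutions. ∎

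## 4. Homogenization

We now assume (A1)–(A3) and (2.1). In particular $\theta>1/2$. We use the following classical facts; see [16, 22] for the first three and [15, Chapter 6] for the last.

- **Krylov–Safonov growth lemma.** Let $V\ge0$ be a lower semicontinuous viscosity solution of $\partial_tV+\mathcal M^-(D^2V)\le k$ near the closure of $\mathcal C=(t,t+\kappa^2)\times B_\kappa(x)$. If $V\ge c$ on a fraction at least $q>0$ of $\mathcal C$, then $V(t,x)\ge c_qc-k\kappa^2$. Here $c_q>0$ depends only on $q,d,\lambda$.
- **Krylov–Tso estimate.** If $\partial_t\chi+\mathcal M^+(D^2\chi)\ge-g$ in a bounded cylinder and $\chi\le0$ on its lateral and terminal boundary, then $\chi\le C\|g\|_{L^{d+1}}$.
- **Evans–Krylov theorem.** Viscosity solutions of $\partial_t\chi+\mathcal M^+(D^2\chi)=-g$ with $g$ smooth are $C^{1,2}$ in the interior.
- **Multiparameter ergodic theorem.** For $E\in\mathcal F$, almost surely, $(t,x)\mapsto1_E(\tau_{(R^2t,Rx)}\omega)$ converges weakly-$*$ in $L^\infty$ to $\mathbb P(E)$ as $R\to\infty$.

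### 4.1. The obstacle problem

Fix a symmetric matrix $M$ and $\ell\in\mathbb R$, and put $G(z,X)=H(z,M+X)-\ell$. This operator has the form (1.2), and satisfies (A1)–(A3) with some $K$ in place of $L$.

Let $w_s$ be the infimum of the nonnegative supersolutions of $G$ on $\mathcal P_{(-\infty,s]}$. It is a supersolution, it is nondecreasing in $s$, and
$$
0\le w_s\le K(s-t),\qquad w_{s+g_0}(z+g,\omega)=w_s(z,\tau_g\omega),
$$
where $g_0$ is the time component of $g$.

**Lemma 4.1.** *For every $c>0$, $w_s$ is a subsolution of $G+K1_{\{w_s<c\}}$.*

*Proof.* Suppose that $(z,Q,\varphi)$ violates the subsolution test. After adding a nonnegative constant to $\varphi$, we may assume $0<\sup_{Q(z)}(w_s-\varphi)<c$.

Where $\varphi<0$ we have $\varphi<w_s<c$, and therefore $\partial_t\varphi+\mathcal M^-(D^2\varphi)<0$. Since $\varphi\ge0$ on $\partial Q(z)$, the classical minimum principle gives $\varphi\ge0$ on $Q(z)$. Lemma 3.2(ii) now produces a nonnegative supersolution that is smaller than $w_s$ somewhere. This is impossible. ∎

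The next lemma is the only place where the full strength of (2.1) is used.

**Lemma 4.2 (loss of memory).** *There is a deterministic sequence $\eta_n\to0$ such that, for $n\ge2$ and $t_0<s$,*
$$
\max_{[t_0-n,t_0]}|\gamma-\gamma'|\le\tfrac12n^{-\beta/\theta}\quad\Longrightarrow\quad|w_s(t_0,\gamma)-w_s(t_0,\gamma')|\le\eta_n(s-t_0).
$$

*Proof.* Take $\rho(t)=(n+t-t_0)^{-\beta/\theta}$. Consider a pair in the tube at time $t$, and let $r=(n+t-t_0)/2$. The two paths differ by at most $r^{-\beta/\theta}$ on $[t-r,t]$. By (A2), we may therefore take $m(t)=C(n+t-t_0)^{-\beta}$.

Apply Lemma 3.3 on $[t_0,s]$ to $u=w_s/(s-t_0)$ and $v=(w_s+c)/(s-t_0)$, with $c>0$ small. The operator is $G$ with its zero-order coefficients divided by $s-t_0$. Lemma 4.1 supplies the hypothesis on $u$. We have
$$D=0,\qquad B=2K,\qquad F(s-t_0)=K,\qquad\mu(s-t_0)\le Cn^{-\beta}.$$
By (2.1), $m^4/\rho^2=C(n+t-t_0)^{-\beta(4-2/\theta)}$ is integrable on $[t_0,\infty)$. Letting $c\to0$, we obtain
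$$
\frac{w_s(t_0,\gamma)-w_s(t_0,\gamma')}{s-t_0}\le Cn^{-\beta}+C\delta+\frac C\delta\Big(n^{-2\beta}+n^{1-\beta(4-2/\theta)}+n^{-1-2\beta/\theta}\Big).
$$
Let $\delta$ tend to zero slowly as $n\to\infty$, and exchange $\gamma$ and $\gamma'$. ∎

Let $\mathcal C_0=[0,1]\times\overline B_1$ and $r_n=n^{-\beta/\theta}/4$. We say that $(t,\gamma)$ is *parked at $y$* if $|\gamma-y|\le r_n$ on $[t-n,t]$.

**Lemma 4.3.** *There is $a_n>0$ with the following property. Let $v\ge0$ be a supersolution of $\mathcal M^--k$, where $k\ge0$. If $v\ge c\ge0$ at all histories parked at $y$ at time $t_0+n+2$, then*
$$v(z)\ge a_nc-k(n+2)\qquad\text{whenever }\operatorname{pos}z\in(t_0,y)+\mathcal C_0 .$$

*Proof.* Adding $k(t_0+n+2-t)$ to $v$ reduces the claim to $k=0$. Let $y(t)$ be affine with speed at most one, and set
$$q=1-|x-y(t)|^2/r_n^2,\qquad\varphi=e^{-\nu(s-t)}q_+^3.$$
Where $q>0$,
$$
\partial_t\varphi+\mathcal M^-(D^2\varphi)\ge e^{-\nu(s-t)}q\,\big[\nu q^2-C_nq+24\lambda r_n^{-2}(1-q)\big].
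$$
This is nonnegative for large $\nu=\nu(n)$.

First take $y(t)\equiv y$, $s=t_0+n+2$ and the cylinder with base $B_{r_n}(y)$. Starting from time $t_0+2$, the histories that exit at time $s$ are parked at $y$. Hence, at every history at time $t_0+2$,
$$v\ge ce^{-\nu n}\big(1-|x-y|^2/r_n^2\big)_+^3.$$
Next take $s=t_0+2$ and the base $B_2(y)$, and let $y(t)$ move from the endpoint of $z$ to $y$. This gives $v(z)\ge ce^{-\nu(n+2)}$. ∎

### 4.2. The effective operator

For integers $n\ge2$, define the decreasing events
$$
E_n=\{\omega:w_n(z,\omega)<1\text{ for some }z\text{ with }\operatorname{pos}z\in\mathcal C_0\},\qquad E_\infty=\bigcap_nE_n .
$$
They are measurable by Appendix B. The number $q(M,\ell)=\mathbb P(E_\infty)$ is nondecreasing in $\ell$. Set
$$\bar H(M)=\inf\{\ell:q(M,\ell)>0\}.$$

This is finite. Indeed, $w_s=0$ if $\ell\ge\sup H(\cdot,M)$, while $w_s\ge s-t$ by comparison if $\ell\le\inf H(\cdot,M)-1$.

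A supersolution for $(M,\ell)$ is also a supersolution for $(M+Y,\ell+\mathcal M^+(Y))$. Hence $\bar H(M+Y)\le\bar H(M)+\mathcal M^+(Y)$ for all $M$ and $Y$, which means that $\bar H$ is elliptic.

From now on we fix $\omega$ such that the ergodic theorem holds for all the events $E_n$ and $E_\infty$ with $M$ and $\ell$ rational. Let $v_R^M$ be the bounded solution of $H(z,M+X)-\bar H(M)$ on $\mathcal P_{[0,TR^2]}$ with terminal value zero.

**Proposition 4.4.** *For rational $M$ and all $T$ and $N$,*
$$\lim_{R\to\infty}R^{-2}\sup\{|v_R^M(t,\gamma)|:0\le t\le TR^2,\ |\gamma(t)|\le NR\}=0.$$

*Proof.* For rational $\ell$ write $w=w_{TR^2}$. The function
$$\tilde v=v_R^M+(\bar H(M)-\ell)(TR^2-t)$$
is a solution of $G$ with terminal value zero. By comparison, $-K(TR^2-t)\le\tilde v\le w$.

**Step I. The upper bound.** Let $\ell>\bar H(M)$, so that $q=q(M,\ell)>0$. Put $W=w/R^2$. We prove that $W\to0$ uniformly where $t\ge0$ and $|\gamma(t)|\le NR$. Letting $\ell\downarrow\bar H(M)$ then gives the upper bound.

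Fix $\eta\in(0,1)$, and $n$ with $\eta_nT\le\eta$. Call $g=(t_0,y)$ *good* if $\tau_g\omega\in E_\infty$ and $0\le t_0\le TR^2-n-2$.

If $g$ is good, some history with position in $g+\mathcal C_0$ has $w<1$. By Lemma 4.3, the infimum of $w$ over the histories parked at $y$ at time $t_0+n+2$ is at most $(1+K(n+2))/a_n$. By Lemma 4.2, $W\le2\eta$ at *all* these histories once $R$ is large, uniformly in $g$.

Let $D_R=\sup_{\mathcal P_{[0,TR^2]}}(W-\eta\langle x/R\rangle)$. It suffices to show $\limsup D_R\le3\eta$. Suppose that $D_R>3\eta$ along a sequence $R\to\infty$, and consider
$$v=D_R+\eta\langle x/R\rangle-W\ge0.$$
By Lemma 4.1, $v$ is a supersolution of $\mathcal M^--C/R^2$. It is at least $\eta$ at the parked histories just considered. A second application of Lemma 4.3 gives, for large $R$,
$$v(z)\ge a_n\eta/2\qquad\text{if }\operatorname{pos}z\in g+\mathcal C_0\text{ and }g\text{ is good}.\tag{4.1}$$

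Let $V$ be the lower marginal of $v$ over all histories, and put $V_R(t,x)=V(R^2t,Rx)$. Then $V_R\ge0$ and $\partial_tV_R+\mathcal M^-(D^2V_R)\le C$ in $(0,T)\times\mathbb R^d$.

Since $\inf v=0$, there are points $(t_R,x_R)$ with $V_R(t_R,x_R)\to0$. We may take $t_R>0$ by Lemma 3.2(iii). The bound $W\le K(T-t/R^2)$ shows that these points remain bounded and that $t_R\le T-3\eta/K$ for large $R$. We may assume that they converge.

By (4.1), $V\ge a_n\eta/2$ at $g+(\frac12,0)$ for every good $g$. Fix a small $\kappa>0$. By the ergodic theorem, for large $R$ we have $V_R\ge a_n\eta/2$ on a fraction at least $q/2$ of $(t_R,t_R+\kappa^2)\times B_\kappa(x_R)$. The growth lemma yields
$$V_R(t_R,x_R)\ge c_{q/2}\,a_n\eta/2-C\kappa^2.$$
For small $\kappa$ the right side is a positive constant, which is a contradiction.

**Step II. The lower bound.** Let $\ell<\bar H(M)$, so that $\mathbb P(E_n)\to0$. Let $\zeta$ be a smooth probability density supported in $\mathcal C_0$, and put
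$$\psi(g)=\int1_{E_n}(\tau_{g-g'}\omega)\,\zeta(g')\,dg'.$$
Suppose that $w(z)<1$, where $z$ has position $g$ and time at most $TR^2-n$. Stationarity and monotonicity in $s$ give $\tau_{g-g'}\omega\in E_n$ for all $g'\in\mathcal C_0$. Thus $1_{\{w<1\}}\le\psi$ up to time $TR^2-n$.

Let $\chi\ge0$ be the bounded solution of
$$\partial_t\chi+\mathcal M^+(D^2\chi)+K\psi=0\quad\text{in }(-R^2,(T+1)R^2)\times\mathbb R^d$$
with terminal value zero. It is $C^{1,2}$, and $\chi\le K(T+2)R^2$. By Lemma 4.1, $w-\chi$ is a subsolution of $G$ on $\mathcal P_{[0,TR^2-n]}$. At time $TR^2-n$ we have $w-\chi\le Kn$ and $\tilde v\ge-Kn$. Comparison and $w\ge0$ give
$$\tilde v\ge-\chi-2Kn.\tag{4.2}$$
This inequality is also true after time $TR^2-n$.

Let $\chi_R=R^{-2}\chi(R^2\cdot,R\,\cdot)$. Apply the Krylov–Tso estimate in $(-1,T+1)\times B_{N'}$, where $N'>N$, to
$$\chi_R-K(T+2)\big(|x|^2+2d(T+1-t)/\lambda\big)/N'^2.$$
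Since $0\le\psi\le1$, the ergodic theorem gives
$$
\limsup_{R\to\infty}\ \sup_{[0,T]\times\overline B_N}\chi_R\le C_{N'}\,\mathbb P(E_n)^{1/(d+1)}+C(1+N^2)/N'^2 .
$$
Insert this in (4.2). Then let $n\to\infty$, $N'\to\infty$ and $\ell\uparrow\bar H(M)$, in this order. ∎

### 4.3. Convergence

*Proof of Theorem 2.2.* We prove the convergence on all of $\mathcal P_{[0,T]}$, for the solutions of Proposition 3.5(b). Let $\varepsilon_n\to0$ and $u_n=u^{\varepsilon_n}$. These functions are uniformly bounded subsolutions of $\mathcal M^++L$ and supersolutions of $\mathcal M^--L$.

By Lemma 3.4, applied with the constant sequence $\bar u$, it suffices to show that $(u_n)$ is an asymptotic subsolution and supersolution of $\bar H$. We prove the first property by Evans's perturbed test function method [11]. The second is symmetric.

Let $U$ be given by (3.4). Suppose that $U-\varphi$ has a local maximum at $(s,y)$, where $\varphi$ is smooth and $\partial_t\varphi+\bar H(D^2\varphi)<0$. Choose a rational $M>D^2\varphi(s,y)$ for which this inequality persists. For large $C$, the polynomial
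$$
P(t,x)=U(s,y)+\partial_t\varphi(s,y)(t-s)+D\varphi(s,y)\cdot(x-y)+\tfrac12(x-y)\cdot M(x-y)+C(t-s)^2
$$
touches $U$ strictly from above at $(s,y)$.

Let $Q_1=(-\infty,s+\kappa)\times B_\kappa(y)$ with $\kappa$ small. There is $c>0$ such that, for $t\ge s-\kappa$,
$$\partial_tP+\bar H(M)\le0\ \text{ in }Q_1,\qquad U\le P-3c\ \text{ on }\partial Q_1.$$
Along a subsequence, choose $z_n'\in Q(z_n)$ with $\operatorname{pos}z'_n\to(s,y)$ and $u_n(z_n')\to U(s,y)$. For large $n$ we have $u_n\le P-2c$ on $\partial Q_1(z_n')$.

The function
$$v_n'(z)=P(z)-c+\varepsilon_n^2\,v^M_{1/\varepsilon_n}(z_{\varepsilon_n})$$
is a supersolution, within $Q_1(z_n')$, of the equation for $u_n$. By Proposition 4.4 its last term tends to zero uniformly there. Hence $v_n'\ge u_n$ on $\partial Q_1(z'_n)$ for large $n$. Lemma 3.2(ii) and Proposition 3.5(a) give $u_n(z_n')\le v_n'(z_n')$. In the limit, $U(s,y)\le U(s,y)-c$, which is absurd. ∎

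*Proof of Corollary 2.3.* Lemma 3.6 and Proposition 4.4 give, for rational $M$,
$$\bar H(M)=\lim_{R\to\infty}R^{-2}E\int_0^{R^2}\operatorname{tr}[A(s,\mathsf X,\omega)M]\,ds.$$
Hence $\bar H(M)=\operatorname{tr}[\bar AM]$ for some $\bar A\in\mathcal A$. Lemma 3.6 and the convergence just proved, which is uniform in the past, give
$$E\,\xi(\varepsilon\mathsf X_{\cdot/\varepsilon^2})\to E\,\xi\big(\sqrt{2\bar A}\,W\big)$$
for every $T$ and every bounded uniformly continuous $\xi$. ∎

## 5. Failure below the threshold

We prove Theorem 2.4. The construction transmits a sign through a hierarchy of scales, as do the examples of nonuniqueness for $g$-measures in [2, 3]. Here the sign is read from the observed volatility, and it is reversed at each level.

Since the coefficients are bounded, (A2) for one exponent $\theta$ implies (A2) for every smaller one. After increasing $\theta$ if necessary, we may assume $\theta>1/2$ and $\alpha:=\beta(4-2/\theta)<1$. We take $d=1$. In higher dimension one adds independent Brownian coordinates.

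**Step I. The medium.** Let $\Omega=\mathbb Z_2\times[0,1)$, with the product of Haar measure on the 2-adic integers and Lebesgue measure. The action
$$\tau_{(s,y)}(\nu,\phi)=(\nu+\lfloor\phi+s\rfloor,\ \phi+s\bmod1)$$
is the suspension of the odometer, and is ergodic.

For $\omega=(\nu,\phi)$ and $j\in\mathbb Z$, *slot $j$* is the interval $[j-\phi,j+1-\phi)$. Its *type* is the 2-adic valuation of $j+\nu$. Slots of type $k$ recur with period $2^{k+1}$.

**Step II. The coefficient.** Let $b,n\ge4$ be powers of two, to be chosen large. Set
$$n_k=nb^k,\qquad a_k=n_k^{-\beta}\le\tfrac12,\qquad N_k=\lceil a_k^{2-2/\theta}\rceil.$$
Divide the middle half of a slot $i$ of type $k$ into $N_k$ equal intervals $I$. Writing $\Delta_I\gamma$ for the increment over $I$, put
$$
Z_i(\gamma)=\frac1{a_k}\Big(\frac1{N_k}\sum_I\sqrt{\frac{\pi}{2|I|}}\;|\Delta_I\gamma|-1\Big).
$$
For a slot $j$ of type $k$, let $\bar Z_j$ be the average of $Z_i$ over the $2^{-k-2}n_k$ slots $i\in[j-2n_k,j-n_k)$ of type $k+1$. Let $s_j$ be the projection of $-2\bar Z_j$ onto $[-1,1]$.

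Fix a continuous $\chi:[0,1]\to[0,1]$ that vanishes at both ends and equals one on $[\frac14,\frac34]$. For $t$ in slot $j$, of type $k$, define
$$
\sigma(t,\gamma)=1+a_k\,\chi(t-j+\phi)\,s_j(\gamma),\qquad A=\sigma^2/2 .
$$
On a slot of infinite type put $\sigma=1$. Then (A1) and (A3) hold.

To check (A2), let $\Delta=\max_{[t-r,t]}|\gamma-\gamma'|$. If $r<2n_k+1$, then $|\sigma(t,\gamma)-\sigma(t,\gamma')|\le2a_k\le Cr^{-\beta}$. Otherwise, note that $\bar Z_j$ has Lipschitz constant at most $C\sqrt{N_{k+1}}/a_{k+1}\le Ca_{k+1}^{-1/\theta}$. Therefore
$$
|\sigma(t,\gamma)-\sigma(t,\gamma')|\le Ca_k\min\big(1,a_{k+1}^{-1/\theta}\Delta\big)\le Cb^\beta\Delta^\theta .
$$

**Step III. Transmission of the sign.** Let $\mathsf X$ solve $d\mathsf X=\sigma\,dW$ with $\mathsf X=0$ on $(-\infty,0]$. It is constructed slot by slot. In the rest of the proof, constants $C$ and $O(\cdot)$ do not depend on $b$, $n$ or $K$.

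Let $i\ge1$ have type $k$. Given the past of slot $i$, the increments in $Z_i$ are independent centered Gaussians of variance $(1+a_ks_i)^2|I|$. Thus the $Z_i-s_i$ are martingale differences, with variance at most $C/(a_k^2N_k)\le Cn_k^\alpha$.

Fix an integer $K$. A slot $j\le n_K$ of type $K$ reads only the constant past, so $s_j=1$. Put $l_K=1$ and $l_k=l_{k+1}+2n_k$, and let
$$e_k=\max\big\{E|s_j-(-1)^{K-k}|:\ j\text{ of type }k,\ l_k\le j\le n_K\big\}.$$
The projection is 1-Lipschitz and maps $\pm2$ to $\pm1$. Hence $e_K=0$ and
$$
e_k\le2e_{k+1}+C\big(2^kn_{k+1}^\alpha/n_k\big)^{1/2}\le2e_{k+1}+C\big(b\,2^kn_k^{\alpha-1}\big)^{1/2}.
$$
If $b^{1-\alpha}\ge32$, summation gives $e_0\le C(bn^{\alpha-1})^{1/2}$. Also $l_0\le1+4n_K/b$.

**Step IV. Conclusion.** Half of the slots have type $0$. All others have amplitude at most $a_0b^{-\beta}$. Since $E\mathsf X_{n_K}^2=E\int_0^{n_K}\sigma^2dt$, we obtain, as $K\to\infty$,
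$$
\frac{E\mathsf X_{n_K}^2}{n_K}=1+a_0\Big[(-1)^K\int_0^1\chi+O\big((bn^{\alpha-1})^{1/2}+b^{-1}+b^{-\beta}+a_0\big)\Big]+o(1).
$$
Choose $b$ and then $n$ so large that the $O$-term is at most $1/4$ in absolute value. Since $\int\chi\ge1/2$, the left side does not converge.

The fourth moments of $\mathsf X_{n_K}/\sqrt{n_K}$ are bounded. So the oscillation persists for $\xi(\gamma)=\gamma(T)^2\wedge N$ with $N$ large. By Lemma 3.6, $u^\varepsilon(0,\mathbf 0)$ has no limit along $\varepsilon^2=T/n_K$. ∎

## Appendix A. Crandall–Lions solutions

We complete the proof of Proposition 3.5(c). By symmetry, we treat only subsolutions.

### A.1. The solution is a viscosity solution

Suppose that $u-\varphi$ has maximum zero over $\Lambda_t$ at $z=(t,\gamma)$, and that the viscosity inequality fails. Add to $\varphi$ the function $\kappa(|y-\gamma(t)|^2+s-t-r^2)$ of the position $(s,y)$, and call the result $\varphi'$. Let $\alpha=\partial^H_t\varphi'(z)$ and $X=\partial_{xx}^V\varphi'(z)$. For small $\kappa$ we have $\alpha+H(z,X)=-3c<0$.

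Let $Q=(-\infty,t+r^2)\times B_r(\gamma(t))$. For small $r$, the functional $\varphi'$ is bounded on $Q(z)$, and there
$$
\alpha+H(\cdot,X)<-2c,\qquad|\partial^H_t\varphi'-\alpha|+\max_{A\in\mathcal A}\big|\operatorname{tr}[A(\partial^V_{xx}\varphi'-X)]\big|<c .
$$

We claim that $\varphi'$ is a supersolution within $Q(z)$. Let $(z_1,Q_1,\psi)$ satisfy the hypotheses of the test. On $\{\psi>\varphi'\}$, ellipticity gives
$$\partial_t\psi-\alpha+\mathcal M^+(D^2\psi-X)>2c.$$
By a partition of unity, choose a Lipschitz field $A:\mathbb R^{1+d}\to\mathcal A$ with $\operatorname{tr}[A(D^2\psi-X)]\ge\mathcal M^+(D^2\psi-X)-c$ on $\overline Q\cap\{s\ge t\}$.

Continue $z_1$ by the diffusion with generator $\operatorname{tr}[AD^2]$. By the functional Itô formula, $\psi-\varphi'$ is a bounded submartingale until it first becomes nonpositive. This happens no later than the exit from $Q_1$. Thus $\psi(z_1)\le\varphi'(z_1)$, which proves the claim.

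Now $\varphi'\ge u$ on $\partial Q(z)$, while $\varphi'(z)<u(z)$. This contradicts Lemma 3.2(ii) and Proposition 3.5(a).

### A.2. Uniqueness

We show that a bounded uniformly continuous viscosity subsolution $u$ satisfies Definition 3.1 on $\Lambda$. Uniqueness then follows from Proposition 3.5(a).

**Step I. Localization.** Suppose that the test fails for $z_*=(t_*,\gamma_*)$, $Q=(-\infty,s)\times O$ and $\varphi$. We may take $\varphi$ bounded with bounded derivatives. After adding $e(s-t)$ with $e>0$ small, we have
$$(u-\varphi)(z_*)=4c>0,\qquad\mathcal L\varphi<-e\ \text{ on }Q(z_*)\cap\{u>\varphi\}.$$
By uniform continuity, the positions of the histories in $Q(z_*)\cap\{u-\varphi>c\}$ lie in a compact set $\mathcal C\subset Q$. Let $\zeta\in C_c^\infty(Q;[0,1])$ equal one near $\mathcal C$. For $t>t_*$, put
$$
J(t,\gamma)=1\wedge\Big(\sup_{[0,t_*]}|\gamma-\gamma_*|+\sup_{[t_*,t]}\operatorname{dist}(\gamma,O)\Big),\qquad\Pi=N(\zeta J+1-\zeta),\qquad\Gamma=u-\varphi-\Pi .
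$$
Where $\gamma(t)\in O$, the value of $J$ is unchanged by horizontal extensions and by small vertical perturbations. So $\Pi\in C^{1,2}(\Lambda_{t_0})$ for every $t_0>t_*$, and its derivatives vanish at positions in $\mathcal C$. Fix $t_0$ so close to $t_*$ that $\Gamma>3c$ at the constant extension of $z_*$ to time $t_0$.

Let $z\in\Lambda_{t_0}$ satisfy $\Gamma(z)>2c$. Then $J(z)$ and $1-\zeta(z)$ are $O(1/N)$. Consequently there is $z'\in Q(z_*)$ with the same position and at distance $o(1)$ from $z$ as $N\to\infty$, uniformly in $z$. To construct it, replace the past by $\gamma_*$, project the rest onto $\overline O$, contract slightly into $O$, and restore both endpoints by convex interpolation.

For large $N$ we get $(u-\varphi)(z')>c$. Since $H$ is uniformly continuous in the path for bounded $X$, we conclude that
$$
\Gamma(z)>2c\quad\Longrightarrow\quad\operatorname{pos}z\in\mathcal C\ \text{ and }\ \mathcal L\varphi(z)<-e/2.\tag{A.1}
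$$

**Step II. Attaining the maximum.** We use a smooth variational argument as in [6, 23], with bump functions as in [8]. Let $\chi$ be smooth and nonincreasing, equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. Given $z_k=(t_k,\gamma_k)$, define on $\Lambda_{t_k}$
$$
b_k(t,\gamma)=\chi\big(2^k\|\gamma-\gamma_k\|\big)\,\chi\big(2^{k+2}|\gamma(t)-\gamma_k(t_k)|\big)\,\chi\big(2^k(t-t_k)\big).
$$
Near the support of the second factor, the first factor has zero horizontal and vertical derivatives. Hence $b_k\in C^{1,2}(\Lambda_{t_k})$, with derivatives bounded by $C4^k$.

Let $e_k=e'8^{-k}$ with $e'>0$ small, and let $\Gamma_0=\Gamma$. For $k\ge1$, choose $z_k\in\Lambda_{t_{k-1}}$ that maximizes $\Gamma_{k-1}$ on this set up to $e_k/2$. Put $\Gamma_k=\Gamma_{k-1}+e_kb_k$ on $\Lambda_{t_k}$. Then
$$\Gamma_k(z_{k+1})>\sup_{\Lambda_{t_{k-1}}}\Gamma_{k-1},$$
so $b_k(z_{k+1})>0$. Thus $z_k$ converges to some $\hat z=(\hat t,\hat\gamma)$.

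By continuity, $\hat z$ maximizes $\Gamma+\sum e_kb_k$ on $\Lambda_{\hat t}$, and $\Gamma(\hat z)>3c-e'$. Apply Definition 2.1 with the test functional $\varphi+\Pi-\sum e_kb_k$. By (A.1) we obtain $-e/2+Ce'\ge0$, which is false for small $e'$. ∎

## Appendix B. Measurability of $E_n$

Metrize $\mathcal P_{[0,n]}$ by
$$|t-t'|+\sum_k2^{-k}\Big(1\wedge\max_{[-k,k]}|\gamma-\gamma'|\Big).$$
By Lemmas 4.2 and 3.2(iii), the functions $w_n(\cdot,\omega)$ have a common modulus of continuity for this metric. Let $\mathcal V$ be the set of functions $0\le v\le K(n-t)$ on $\mathcal P_{[0,n]}$ with this modulus. It is compact and metrizable for pointwise convergence.

A supersolution in $\mathcal V$ remains a supersolution when extended by $K(n-t)$ to negative times. Hence $E_n$ is the projection onto $\Omega$ of
$$\{(\omega,v):v\text{ is a supersolution of }G(\cdot,\omega),\ \inf\nolimits_{\operatorname{pos}z\in\mathcal C_0}v(z)<1\}.$$
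By the measurable projection theorem [9], it suffices to show that failure of the supersolution property is a product-measurable condition.

Failure means that, for some $(z,Q,\varphi)$ and some $e>0$,
$$
\varphi(z)>v(z),\qquad\varphi\le v\ \text{ on }\partial Q(z),\qquad\mathcal L\varphi\ge e\ \text{ on }Q(z)\cap\{\varphi>v\}.\tag{B.1}
$$
For fixed data this condition is measurable in $(\omega,v)$, because by continuity it can be checked on countable dense sets.

It remains to see that countably many data suffice. Let $Q=(-\infty,s)\times O$. Subtracting a small multiple of $1+s-t$ from $\varphi$ makes (B.1) hold with a positive margin. We may then make three small changes:

- replace $\varphi$ by a polynomial with rational coefficients;
- replace $Q$ by a slightly smaller cylinder $Q'$ with rational final time and a rational polytope as base;
- replace $z$ by a nearby, slightly later history $z'$ from a fixed countable dense set.

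Every history in $Q'(z')$ is uniformly close to one in $Q(z)$ with the same position. Every history in $\partial Q'(z')$ is uniformly close to one in $\partial Q(z)$. By (A2) and the modulus of $v$, condition (B.1) is preserved, with a smaller rational $e$. ∎
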